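\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{fact}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\spn}{\mathsf{span}}
\newcommand{\FF}{\mathfrak{F}\oplus\mathfrak{F}^{*}}

\title[A fixed-point proof of matroidal Cantor-Bernstein]{A fixed-point proof of the Cantor-Bernstein theorem for infinite matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Jo\'{o}'s Cantor-Bernstein theorem for direct sums of finitary and cofinitary matroids, and of its family variant. The required edge set comes from a fixed point of the composition of two greedy maps.
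\end{abstract}
\maketitle

\section{Introduction}

The Cantor-Bernstein theorem has a classical proof by fixed points, which goes back to Banach \cite{banach} and to Knaster and Tarski \cite{knaster,tarski}. Given injections $f_i\colon V_i\to V_{1-i}$ for $i\in\{0,1\}$, the two maps $X\mapsto V_{1-i}\setminus f_i[X]$ reverse inclusion. Their composition therefore preserves inclusion and has a fixed point, from which one reads off a bijection. The purpose of this note is to show that the same argument proves the matroidal generalisation found by Jo\'{o} \cite{joo}.

Two special cases explain the interest of his result. The first is due to Kundu and Lawler \cite{kundu} when the matroids are finite. It implies the Cantor-Bernstein theorem for path-systems of Diestel and Thomassen \cite{dt} (see \cite[Section 5.1]{joo}).

\begin{restatable}[Jo\'{o}, {\cite[Theorem 1.5]{joo}}]{thm}{KL}\label{thm: KL}
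If $I_0$ and $I_1$ are common independent sets of two finitary matroids $M_0$ and $M_1$ on $E$, then some common independent set spans $I_0$ in $M_0$ and $I_1$ in $M_1$.
\end{restatable}

The second grew out of a question about the spanning trees of infinite graphs.

\begin{thm}[Erde, Gollin, Jo\'{o}, Knappe and Pitz, {\cite[Theorem 1.2]{erde}}]\label{thm: bases}
Let $(M_i: i\in\Theta)$ be a family of matroids on $E$, each finitary or cofinitary. Suppose that one can pick a base of each $M_i$ so that these are pairwise disjoint, and also so that they cover $E$. Then one can pick them so that they partition $E$.
\end{thm}

As in \cite{joo}, we write $\FF$ for the class of direct sums of a finitary and a cofinitary matroid, and $(\FF)(E)$ for its members with edge set $E$. The main result of \cite{joo} is the following. (The inclusion $F\subseteq F_0\cup F_1$ is not stated there, but it is implicit in the proof.)

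\begin{restatable}[Jo\'{o}, {\cite[Theorem 1.6]{joo}}]{thm}{mainthm}\label{thm: main}
Given $M_0,M_1\in(\FF)(E)$ and $F_0,F_1\subseteq E$, some $F\subseteq F_0\cup F_1$ satisfies
\[ \spn_{M_i}(F)\supseteq F_i \quad\text{and}\quad \spn_{M_i^{*}}(E\setminus F)\supseteq E\setminus F_{1-i} \]
for both $i\in\{0,1\}$.
\end{restatable}

It comes with a variant for families. For a family $(S_i: i\in\Theta)$ of subsets of $E$ and $e\in E$, let $S^{e}:=\{i\in\Theta: e\in S_i\}$.

\begin{restatable}[Jo\'{o}, {\cite[Theorem 1.7]{joo}}]{thm}{familythm}\label{thm: family}
Suppose that $M_i\in(\FF)(E)$ and $P_i,R_i\subseteq E$ are given for each $i\in\Theta$, and $N_e\in(\FF)(\Theta)$ for each $e\in E$. Then one can choose sets $T_i\subseteq P_i\cup R_i$ so that, for all $i\in\Theta$ and $e\in E$,
\begin{enumerate}
\item $\spn_{M_i}(T_i)\supseteq P_i$;
\item $\spn_{M_i^{*}}(E\setminus T_i)\supseteq E\setminus R_i$;
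\item $\spn_{N_e}(T^{e})\supseteq R^{e}$;
\item $\spn_{N_e^{*}}(\Theta\setminus T^{e})\supseteq \Theta\setminus P^{e}$.
\end{enumerate}
\end{restatable}

The only earlier proof of these two theorems that we know of is the original one. After several reductions, it exchanges edges one at a time in a transfinite recursion with eight invariants. The difficulty is that an edge can be spanned at every stage before a limit and yet not be spanned at the limit. To prevent this, Jo\'{o} well-orders the finite edge sets and shows by circuit elimination that the least finite set spanning a given edge never increases.

Our proof has no exchanges, and so no limit steps to control. Given a set $X$, we scan $F_i$ along a fixed linear order and keep the edges that are not spanned in $M_i$ by $X$ together with their predecessors in $F_i$. Call the set of kept edges $g_i(X)$. The larger $X$ is, the fewer edges are kept. Hence, exactly as in the classical argument, there are sets with $X_0=g_0(X_1)$ and $X_1=g_1(X_0)$, and their union turns out to be the required $F$. The finitary and cofinitary parts are handled together, no minors are taken, and the sets $F_i$ may be dependent or overlap. Theorem \ref{thm: family} is then just Theorem \ref{thm: main} for two direct sums.

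The method is close to that of Fleiner \cite{fleiner}. He applied Tarski's theorem to the greedy algorithms of two finite ordered matroids to obtain a matroidal stable marriage theorem, and he placed the Kundu-Lawler and Cantor-Bernstein theorems in this framework. For finite matroids our argument is essentially a special case of his. Well-ordering the edges and discarding the largest edge of a circuit is already part of \cite{joo}. What we add is that a single linear order makes the greedy choice work for any matroid in $\FF$, and that with this order the fixed-point argument gives Jo\'{o}'s theorems in full.

Section \ref{sec: prelim} recalls the standard facts we need. The proof occupies Sections \ref{sec: greedy} and \ref{sec: main}. In Section \ref{sec: appl} we recover Theorems \ref{thm: KL} and \ref{thm: bases}, and note that the proof also covers some matroids outside $\FF$.

\section{Preliminaries}\label{sec: prelim}

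We work with matroids in the sense of Bruhn, Diestel, Kriesell, Pendavingh and Wollan \cite{axioms}. Thus a matroid $M$ on an edge set $E$ is given by a non-empty, downward closed family of \emph{independent} subsets of $E$, whose maximal members are called \emph{bases}, subject to two axioms. First, an independent set that is not a base can be enlarged to an independent set by an edge of any given base. Second, for each $X\subseteq E$, every independent subset of $X$ extends to a maximal one.

The minimal dependent sets are the \emph{circuits}, and each dependent set includes one. The complements of the bases of $M$ are the bases of the \emph{dual} matroid $M^{*}$, whose circuits are the \emph{cocircuits} of $M$. If all circuits (cocircuits) are finite, then $M$ is \emph{finitary} (\emph{cofinitary}). The set $\spn_M(X)$ of edges \emph{spanned} by $X$ consists of the elements of $X$ and the edges $e$ that lie on a circuit $C$ with $C-e\subseteq X$.

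The circuits and cocircuits of a direct sum are those of its summands. Consequently, spans in a direct sum and in its dual are computed summand by summand, and $\FF$ is closed under arbitrary direct sums.

A circuit and a cocircuit never have exactly one edge in common (see \cite{axioms}, or \cite[Section 2]{bc}). We use this in the following well-known form, whose derivation we include for completeness.

\begin{fact}\label{fact: orth}
A set $X$ fails to span an edge $e$ if and only if some cocircuit contains $e$ and avoids $X$.
\end{fact}

\begin{proof}
If $D$ is such a cocircuit, then $e\notin X$, and a circuit $C\ni e$ with $C-e\subseteq X$ would meet $D$ in $e$ alone. Conversely, suppose that $X$ does not span $e$, and let $I$ be a maximal independent subset of $X$. Then $I+e$ is independent and extends to a base $B$. The set $(E\setminus B)+e$ includes a cocircuit $D$, which contains $e$ and avoids $I$. If there were an $x\in D\cap X$, then $I+x$ would include a circuit meeting $D$ in $x$ alone.
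\end{proof}

Applied to $M^{*}$, this says that the edges outside $\spn_{M^{*}}(E\setminus F)$ are exactly those lying on an $M$-circuit included in $F$. So for all $F,R\subseteq E$,
\begin{equation}\label{eq: dual}
\spn_{M^{*}}(E\setminus F)\supseteq E\setminus R \iff \text{every $M$-circuit $C\subseteq F$ satisfies $C\subseteq R$.}\tag{$*$}
\end{equation}

\section{The greedy choice in infinite matroids}\label{sec: greedy}

Call a linear order on $E$ \emph{admissible} for $M$ if every non-empty subset of a circuit has a largest element and every non-empty subset of a cocircuit has a smallest element.

\begin{obs}\label{obs: order}
Every $M\in\FF$ has an admissible order.
\end{obs}

\begin{proof}
Write $M$ as the direct sum of a finitary matroid on $E'$ and a cofinitary matroid on $E''$. Order $E'$ by a well-order and $E''$ by the reverse of a well-order, and put $E'$ below $E''$. This order is admissible, since every infinite circuit lies in $E''$ and every infinite cocircuit lies in $E'$.
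\end{proof}

Fix an admissible order $<$ for $M$ and a set $A\subseteq E$, and let $A_{<e}:=\{a\in A: a<e\}$. The \emph{greedy map} of $A$ in $M$ assigns to each $X\subseteq E$ the set
\[ g(X):=\{e\in A:\ e\notin \spn_M(X\cup A_{<e})\}. \]
This is an explicit definition, not a recursive one. Since $\spn_M$ is monotone, $g$ reverses inclusion.

\begin{lem}\label{lem: greedy}
For every $X\subseteq E$,
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{item: span} $X\cup g(X)$ spans $A$;
\item\label{item: circ} every circuit $C\subseteq X\cup g(X)$ satisfies $C\subseteq X$.
\end{enumerate}
\end{lem}

\begin{proof}
If \ref{item: span} fails, then by Fact \ref{fact: orth} some cocircuit $D$ meets $A$ and avoids $X\cup g(X)$. Let $e:=\min(D\cap A)$. Then $D$ contains $e$ and avoids $X\cup A_{<e}$, so $e\in g(X)$ by Fact \ref{fact: orth}. But $D$ avoids $g(X)$, a contradiction.

If \ref{item: circ} fails for $C$, let $e:=\max(C\setminus X)$. As $C\setminus X\subseteq g(X)\subseteq A$, we have $C-e\subseteq X\cup A_{<e}$, so $e\notin g(X)$. But $e\in C\setminus X\subseteq g(X)$, a contradiction.
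\end{proof}

\section{The proof of the main results}\label{sec: main}

\mainthm*

\begin{proof}
Let $g_i$ be the greedy map of $F_i$ in $M_i$ with respect to an order admissible for $M_i$. The map $g_0\circ g_1$ preserves inclusion on the subsets of $E$, so it has a fixed point $X_0$ by the Knaster-Tarski theorem.\footnote{Here is the usual proof. Let $h$ preserve inclusion and let $Z$ be the union of all $Y\subseteq E$ with $Y\subseteq h(Y)$. Each such $Y$ lies in $h(Z)$, so $Z\subseteq h(Z)$. Then $h(Z)\subseteq h(h(Z))$, so $h(Z)\subseteq Z$ by the definition of $Z$.} Put $X_1:=g_1(X_0)$ and $F:=X_0\cup X_1$. For both $i\in\{0,1\}$ we then have $X_i=g_i(X_{1-i})\subseteq F_i$ and
\[ F=X_{1-i}\cup g_i(X_{1-i}). \]
By Lemma \ref{lem: greedy}, $F$ spans $F_i$ in $M_i$, and every $M_i$-circuit $C\subseteq F$ satisfies $C\subseteq X_{1-i}\subseteq F_{1-i}$. By \eqref{eq: dual}, the latter gives $\spn_{M_i^{*}}(E\setminus F)\supseteq E\setminus F_{1-i}$.
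\end{proof}

\familythm*

\begin{proof}
We define two matroids on $\Theta\times E$. Let $M$ be the direct sum of copies of the $M_i$ on the rows $\{i\}\times E$, and let $N$ be the direct sum of copies of the $N_e$ on the columns $\Theta\times\{e\}$. Both belong to $\FF$. Apply Theorem \ref{thm: main} to $M$ and $N$ with the sets
\[ P:=\{(i,e): e\in P_i\}\quad\text{and}\quad R:=\{(i,e): e\in R_i\}, \]
in this order. We obtain a set $T\subseteq P\cup R$ such that, with bars denoting complements in $\Theta\times E$,
\[ \spn_M(T)\supseteq P,\quad \spn_{M^{*}}(\overline{T})\supseteq\overline{R},\quad \spn_N(T)\supseteq R,\quad \spn_{N^{*}}(\overline{T})\supseteq\overline{P}. \]
Let $T_i:=\{e\in E: (i,e)\in T\}$. Read row by row, the first two inclusions are (1) and (2). Read column by column, the last two are (3) and (4).
\end{proof}

\section{Applications}\label{sec: appl}

\subsection{Common independent sets}

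\KL*

\begin{proof}
Take the set $F$ given by Theorem \ref{thm: main} for $F_i:=I_i$. It spans $I_i$ in $M_i$. By \eqref{eq: dual}, an $M_i$-circuit in $F$ would lie in the $M_i$-independent set $I_{1-i}$, so $F$ is independent in $M_i$.
\end{proof}

\subsection{Packings and coverings}

The statement that Jo\'{o} proves by recursion, and from which he deduces his theorems, now follows from Theorem \ref{thm: family}.

\begin{cor}[Jo\'{o}, {\cite[Proposition 4.1]{joo}}]\label{cor: partition}
Suppose that $M_i\in(\FF)(E)$ and $P_i,R_i\subseteq E$ for $i\in\Theta$, where the $P_i$ are pairwise disjoint and the $R_i$ cover $E$. Then $E$ can be partitioned into sets $T_i\subseteq P_i\cup R_i$ satisfying \textup{(1)} and \textup{(2)} of Theorem \ref{thm: family}.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm: family} with each $N_e$ being the matroid whose circuits are the two-element subsets of $\Theta$. Since $R^{e}\neq\varnothing$, condition (3) gives $T^{e}\neq\varnothing$. By (4) and \eqref{eq: dual}, every two-element subset of $T^{e}$ lies in $P^{e}$, which has at most one element. Hence $|T^{e}|=1$ for every $e\in E$.
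\end{proof}

If $P_i$ and $R_i$ are bases of $M_i$, then $T_i$ is spanning by (1), and it is independent by (2) and \eqref{eq: dual}. So $T_i$ is a base, which proves Theorem \ref{thm: bases}.

\subsection{Other matroids}

Some restriction on the matroids is needed, because Theorem \ref{thm: bases} fails for arbitrary matroids under the Continuum Hypothesis \cite{erde}. However, we used only two properties of $\FF$: its members have admissible orders, and it is closed under direct sums. A direct sum of matroids with admissible orders has one as well, obtained by placing the summands one after another. Therefore Theorems \ref{thm: main} and \ref{thm: family} hold, with the same proofs, for all matroids that have an admissible order.

This class is strictly larger than $\FF$. Take a countably infinite circuit and replace its edges by infinite parallel classes $E_0,E_1,\dots$. The circuits of the resulting matroid are the two-element subsets of the classes and the sets meeting every class exactly once. Its cocircuits are the unions of two distinct classes. The matroid is connected and has both infinite circuits and infinite cocircuits, so it is not in $\FF$. Nevertheless, well-ordering each class and putting $E_n$ below $E_m$ whenever $m<n$ gives an admissible order.

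\end{document}
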